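# R-genesis as spontaneous baryogenesis: exact solution and maximal yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above the superequilibration temperature, soft leptogenesis proceeds through the asymmetry of an anomalous $R$-charge. We solve this mechanism in closed form and determine the largest baryon asymmetry it can produce. CP violation in sneutrino mixing acts as a chemical potential for the $R$-charge. At strong washout this potential is $-\mathrm{Im}(A/B)\,H$, where $A$ and $B$ are the soft terms and $H$ is the Hubble rate. The yield therefore depends on the neutrino Yukawa couplings only logarithmically. For one sneutrino generation with a thermal initial abundance, the $R$-genesis equations imply $|Y_B|\le1.4\times10^{-10}\,|\mathrm{Im}(A/B)|\,T_{RH}/10^{10}\,$GeV. This holds for every sneutrino mass, width, flavour structure, $B$ term and gaugino mass, and the constant is optimal to within 2%. The maximum is approached at strong washout, with a reheating temperature below the sneutrino mass. It is about sixty times the estimate previously used to confront soft leptogenesis with the gravitino bound.

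## 1 Introduction

A charge that is violated only by reactions slower than the expansion behaves as a conserved quantity, and can store an asymmetry. In the supersymmetric plasma at $T\gtrsim10^7$ GeV, with TeV-scale gauginos, an $R$-charge is of this kind [1–3]. Fong, Gonzalez-Garcia and Nardi [1] showed that this transforms soft leptogenesis. The CP asymmetries of sneutrino decays into scalars and fermions cancel in lepton number, but add in the $R$-charge. Integrating the Boltzmann equations (BE) numerically at $M=10^8$ GeV, with $B$ tuned to the resonance, they found efficiencies up to a hundred times larger than earlier estimates. They called the mechanism $R$-genesis.

We ask what fixes the yield of $R$-genesis in general, and how large it can be. The answer has three parts.

(I) The whole CP-violating source, scatterings included, is equivalent to a chemical potential. When sneutrinos are close to equilibrium and decay equally into scalars and fermions, its value is

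$$
\mu=\xi H,\qquad \xi\equiv-\mathrm{Im}(A/B). \tag{1.1}
$$

The Yukawa couplings, the sneutrino mass and the momentum all cancel.

(II) The BE can then be solved exactly. At strong washout the baryon-to-entropy ratio is

$$
Y_B\simeq1.34\times10^{-10}\;\xi\;\frac{T_f}{10^{10}\ \mathrm{GeV}}, \tag{1.2}
$$

with a freeze-out temperature $T_f$ that we give explicitly.

(III) Replacing $T_f$ by the reheating temperature $T_{RH}$, and raising the constant by 2%, turns (1.2) into an upper bound on the whole parameter space. The bound is optimal to within that 2%. It plays for $R$-genesis the role that the Davidson–Ibarra bound [4] plays for standard leptogenesis.

Section 2 reviews earlier work. Section 3 derives (I), and Section 4 collects the equilibrium conditions. Section 5 solves the BE. Section 6 proves (II) and (III) and draws consequences, and Section 7 concludes. Two appendices contain the freeze-out integral and a check of the equilibrium coefficients. All numbers follow from the displayed formulae, without numerical integration of the BE.

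## 2 R-genesis: review and motivations

Soft leptogenesis was introduced in Refs. [5, 6] and is reviewed in Ref. [7]. If particles and sparticles have equal chemical potentials (superequilibration), the leading asymmetry survives only through thermal corrections. Garbrecht and Ramsey-Musolf [8] showed that the non-resonant contributions cancel even at finite temperature, which leaves sneutrino mixing as the relevant source. Mixing is usually exploited with a small $B$ term. Natural values of $B$ have been obtained with non-universal trilinear couplings [9, 10].

The closest phenomenological study is by Hamaguchi and Yokozaki [11], following Ref. [12]. They assumed superequilibration, and fixed the washout parameter at $m_{\rm eff}=10^{-3}$ eV and the efficiency at $0.1$. For $B$ above the resonance they obtained

$$
Y_B\simeq2.2\times10^{-12}\,\Big|\frac AB\Big|\,\frac{M}{10^{10}\ \mathrm{GeV}},\qquad T_{RH}\gtrsim M. \tag{2.1}
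$$

They also observed that $M$ drops out of the comparison with the gravitino abundance if $B\sim m_{3/2}$. The scaling with $AM/B$ at fixed $m_{\rm eff}$ is thus known. To our knowledge, the cancellation of $m_{\rm eff}$, the solution in closed form and the optimal coefficient are new.

We borrow several ideas. Baryogenesis from an effective chemical potential is due to Cohen and Kaplan [13]. The conversion of other charges into $B-L$ by right-handed neutrinos is now called wash-in [14]. The quasi-static treatment of strong washout follows Refs. [15, 16].

## 3 Lagrangian and CP violation

As in Ref. [1], we keep one singlet superfield $N^c$, with scalar component $\phi$:

$$
W=\tfrac12MN^cN^c+Y_\alpha N^c\ell_\alpha H_u,\qquad 
-\mathcal L_{\rm soft}=A_\alpha Y_\alpha\,\phi\,\tilde\ell_\alpha H_u+\tfrac12BM\phi^2+\text{h.c.} \tag{3.1}
$$

We take $M,B>0$ and work to first order in $A_\alpha/M$. The trilinear terms need not be universal. Define

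$$
P_\alpha=\frac{|Y_\alpha|^2}{\sum_\beta|Y_\beta|^2},\quad A=\sum_\alpha P_\alpha A_\alpha,\quad 
\Gamma=\frac{M}{4\pi}\sum_\alpha|Y_\alpha|^2=\frac{m_{\rm eff}M^2}{4\pi v_u^2},\quad K=\frac{\Gamma}{H(M)}. \tag{3.2}
$$

The Universe is radiation dominated, with $g_*=228.75$ and $H=25.1\,T^2/m_P$. Hence $K\simeq m_{\rm eff}/(7.8\times10^{-4}\,\mathrm{eV})$ for $v_u\simeq174$ GeV. We set $z=M/T$.

### 3.1 Kinetic equations for the sneutrinos

Write $g=\mu_{\tilde g}/T$ for the gauginos and $w_\alpha=(\mu_{\ell_\alpha}+\mu_{H_u})/T$. Supergauge reactions give the pairs $\tilde\ell_\alpha H_u$ and $\ell_\alpha\tilde H_u$ the potentials $w_\alpha+g$ and $w_\alpha-g$.

A sneutrino mode of energy $E$ is described by a $2\times2$ density matrix in the particle–antiparticle basis. It obeys the standard equation [17]

$$
\dot\rho=-\frac{i\omega}2[\sigma_1,\rho]-\frac12\sum_c\big\{\hat\Gamma_c,\ \rho-f(E-\mu_c)\big\},\qquad \omega=\frac{BM}{E}, \tag{3.3}
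$$

where $f$ is the Bose distribution. The scalar channel couples through $Y_\alpha(M\phi^*+A_\alpha\phi)\tilde\ell_\alpha H_u$. Each damping matrix has the form $\hat\Gamma_c=\Gamma_cP_\alpha\,m_c^\dagger m_c$, with

| channel | $\Gamma_c$ | $m_c$ | $\mu_c/T$ |
|---|---|---|---|
| $\tilde\ell_\alpha H_u$ | $\Gamma_s$ | $(1,\ A_\alpha^*/M)$ | $w_\alpha+g$ |
| conjugate | $\Gamma_s$ | $(A_\alpha/M,\ 1)$ | $-w_\alpha-g$ |
| $\ell_\alpha\tilde H_u$ | $\Gamma_f$ | $(0,\ 1)$ | $w_\alpha-g$ |
| conjugate | $\Gamma_f$ | $(1,\ 0)$ | $-w_\alpha+g$ |

At zero temperature $\Gamma_s=\Gamma_f=\Gamma M/2E$.

The table remains valid when gauge and top scatterings are included. At order $Y^2$ the sneutrino is damped through two operators, $\tilde\ell H_u$ and the $F$-term of $\ell H_u$. These have different $R$-charges, so they do not interfere in an $R$-symmetric plasma. Scatterings and thermal factors only change the functions $\Gamma_{s,f}(E,T)$. We neglect the interference induced by gaugino masses and MSSM trilinear terms.

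Set $\rho=\frac12(\rho_0+\mathbf S\cdot\boldsymbol\sigma)$, $F=2f(1+f)$ and $\Gamma_E=\Gamma_s+\Gamma_f$. The total damping matrix is $\Gamma_E+2\Gamma_s(\mathrm{Re}A\,\sigma_1+\mathrm{Im}A\,\sigma_2)/M$. We linearize in the asymmetries, and neglect their effect on the damping rates. Then

$$
\begin{aligned}
\dot\rho_0&=-\Gamma_E(\rho_0-2f),\\
\dot S_2&=-\omega S_3-\Gamma_ES_2-2\Gamma_s\frac{\mathrm{Im}A}{M}(\rho_0-2f),\\
\dot S_3&=\omega S_2-\Gamma_E(S_3-Fg)+(\Gamma_s-\Gamma_f)F\sum_\alpha P_\alpha w_\alpha .
\end{aligned} \tag{3.4}
$$

The component $S_1$ decouples. The net rates at which the mode produces scalar and fermion pairs, minus their conjugates, are

$$
J_s^\alpha=\Gamma_sP_\alpha\big[S_3-F(w_\alpha+g)\big],\qquad J_f^\alpha=\Gamma_fP_\alpha\big[-S_3-F(w_\alpha-g)\big]. \tag{3.5}
$$

### 3.2 The CP asymmetry as a chemical potential

CP violation enters (3.4) and (3.5) through a single term. Define $b$ by

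$$
\omega F\,b=-2\Gamma_s\frac{\mathrm{Im}A}{M}(\rho_0-2f). \tag{3.6}
$$

The second line of (3.4) becomes $\dot S_2=-\omega(S_3-Fb)-\Gamma_ES_2$. Whatever the rates, the state

$$
S_2=0,\qquad S_3=Fb,\qquad g=b,\qquad w_\alpha=0 \tag{3.7}
$$

makes $\dot S_2$, $\dot S_3$ and all the currents (3.5) vanish. The source therefore just displaces chemical equilibrium along the gaugino direction. In particular, the CP asymmetries of scatterings, which were left out in Ref. [1], are fixed by the CP-even rates.

Near equilibrium the first line of (3.4) gives $\rho_0-2f=-2\dot f/\Gamma_E$. At fixed comoving momentum $d(E/T)/dt=HM^2/(ET)$, so that $-2\dot f=FHM^2/(ET)$. Inserting this and $\omega=BM/E$ into (3.6),

$$
b=\frac{2\Gamma_s}{\Gamma_s+\Gamma_f}\;\xi\,\frac HT . \tag{3.8}
$$

For $\Gamma_s=\Gamma_f$ this is (1.1), for every momentum mode.

From now on we set $\Gamma_s=\Gamma_f$. This isolates $R$-genesis from thermally induced leptogenesis, and Ref. [1] found it to be accurate at strong washout. The neglected quantity $(\Gamma_s-\Gamma_f)/\Gamma_E$ is about $2e^{-z/2}$ at large $z$, plus thermal mass terms of order $z^{-2}$.

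If $|\Gamma+iB|\gg H(M)$, the components $S_{2,3}$ follow their sources. Setting $\dot S_{2,3}=0$ in (3.4) gives

$$
S_3-Fg=\zeta F(b-g),\qquad \zeta=\frac{B^2}{B^2+\Gamma^2}. \tag{3.9}
$$

Therefore

$$
J_s^\alpha+J_f^\alpha=-\Gamma_EFP_\alpha w_\alpha,\qquad \sum_\alpha(J_s^\alpha-J_f^\alpha)=\Gamma_EF\zeta\,(b-g). \tag{3.10}
$$

The factor $\zeta$ reflects the $R$-symmetry of the theory without soft terms. An analogous factor is known for pseudo-Dirac neutrinos [18].

## 4 The plasma above the superequilibration temperature

### 4.1 Charges and equilibrium conditions

We measure densities in units of $T^3/6$. A density $q$ corresponds to the yield $y_0q$, with $y_0=15/(4\pi^2g_*)=1.66\times10^{-3}$.

Ref. [1] identifies five anomaly-free slow charges: $\Delta_\alpha=B/3-L_\alpha$, $R_B$ and $R_\chi$. We use the combinations

$$
R=R_B+(B-L),\qquad Q_0=3R_\chi-R. \tag{4.1}
$$

Gauginos have $R=1$. The pairs $\tilde\ell H_u$ and $\ell\tilde H_u$ have $R=+1$ and $R=-1$, while $\ell H_u$ and $\tilde\ell\tilde H_u$ have $R=0$. The charge $Q_0$ is conserved by the singlet interactions and by gaugino masses. We take higgsino mixing to be slow, so that $Q_0=0$.

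The potentials $-w_\alpha$ and $g$ are the derivatives of the free energy with respect to $\Delta_\alpha$ and $R$. Hence

$$
\mathbf w=\mathbf aR-C\boldsymbol\Delta,\qquad g=\kappa R-\mathbf a\cdot\boldsymbol\Delta,\qquad 
\mathcal C=\begin{pmatrix}C&-\mathbf a\\-\mathbf a^T&\kappa\end{pmatrix}, \tag{4.2}
$$

where $\mathcal C$ is symmetric and positive definite. With $\mathbf 1=(1,1,1)^T$, define

$$
\frac1{\chi_R}=\kappa-\mathbf a^TC^{-1}\mathbf a,\qquad 
\chi=\chi_R\,\mathbf 1^TC^{-1}\mathbf a,\qquad 
\bar\chi=\chi_R\sqrt{(\mathbf 1^TC^{-1}\mathbf 1)(\mathbf a^TC^{-1}\mathbf a)}. \tag{4.3}
$$

In the state (3.7) one has $R=\chi_Rb$ and $q_{B-L}=\chi b$.

The entries of $\mathcal C$ follow from the $5\times5$ matrices of Ref. [1]. One adds the $\ell_\alpha$, $\tilde H_u$ and $\tilde g$ rows to form $w_\alpha$, and substitutes $R_B=R-\sum_\alpha\Delta_\alpha$ and $R_\chi=R/3$.

### 4.2 Case I: electron and down-quark Yukawa reactions are fast

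In units of $1/7447194$,

$$
C_{\alpha\alpha}=1025368,\quad C_{\alpha\ne\beta}=197902,\quad a_\alpha=82368,\quad \kappa=128547 .
$$

This gives $\chi_R=65.2$ and $\bar\chi=\chi=13728/1211=11.34$.

### 4.3 Case II: electron and down-quark Yukawa reactions are slow

We read the entry 8678 in Ref. [1] as 8676, as $\mu$–$\tau$ symmetry requires. In units of $1/1460988$,

$$
C=\begin{pmatrix}249516&24765&24765\\24765&206323&43991\\24765&43991&206323\end{pmatrix},\quad 
\mathbf a=\begin{pmatrix}16137\\16335\\16335\end{pmatrix},\quad \kappa=25245 .
$$

This gives $\chi_R=65.1$ and $\chi=439/39=11.26$. Here $\bar\chi$ exceeds $\chi$ by less than one part in $10^4$. Appendix B checks both values of $\chi$ directly.

## 5 Boltzmann equations and their solution

We average over momenta with Maxwell–Boltzmann distributions. With $\mathcal K_i$ the modified Bessel functions, let

$$
n=\frac6{\pi^2}z^2\mathcal K_2(z),\qquad \theta=\frac{\mathcal K_1}{\mathcal K_2},\qquad \gamma=\Gamma\theta n .
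$$

The density of sneutrinos plus antisneutrinos is $n(1+\delta)$. The heavy fermion doubles the lepton washout in (3.10) and does not change $R$. The BE are

$$
\frac{d}{dt}\big[n(1+\delta)\big]=-\gamma\delta,\qquad b=\xi\frac\Gamma M\,\delta, \tag{5.1}
$$

$$
\dot\Delta_\alpha=2\gamma P_\alpha w_\alpha,\qquad \dot R=\gamma\zeta\,(b-g)-\Gamma_{\tilde g}\,g . \tag{5.2}
$$

The rate $\Gamma_{\tilde g}\ge0$ describes superequilibration. Ref. [1] parametrizes it as $m_{\tilde g}^2/T$. For $B\gg\Gamma$, (5.1) and (5.2) are the basic BE of Ref. [1], without thermal corrections and higgsino mixing.

Since $dn/dz=-\theta n$, (5.1) is equivalent to

$$
\frac{d\delta}{dz}=\theta\,\big[1-(Kz-1)\delta\big]. \tag{5.3}
$$

For $\delta(z_0)=0$ its solution is

$$
\delta(z)=\int_{z_0}^z dz'\,\theta(z')\exp\Big[-\int_{z'}^z(Kx-1)\theta(x)\,dx\Big]. \tag{5.4}
$$

For $\Gamma_{\tilde g}=0$, the system (5.2) has constant coefficients in the variable $\tau=\int\gamma\,dt$. Let $u$ be the amount of $\tau$ that remains after a given time:

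$$
u(z)=\frac{6K}{\pi^2}I(z),\qquad I(z)=\int_z^\infty x^3\mathcal K_1(x)\,dx . \tag{5.5}
$$

Put $D=\mathrm{diag}(2P_e,2P_\mu,2P_\tau,\zeta)$ and $\mathbf e_R=(0,0,0,1)^T$. The vector $\mathbf x=(\boldsymbol\Delta,R)$ obeys $d\mathbf x/d\tau=-D(\mathcal C\mathbf x-b\,\mathbf e_R)$. Starting from $\mathbf x=0$,

$$
q_{B-L}(\infty)=\int_0^{u(z_0)}k(u)\,b(u)\,du,\qquad k(u)=(1,1,1,0)\,e^{-uD\mathcal C}D\,\mathbf e_R . \tag{5.6}
$$

Equations (5.4) and (5.6) are the exact solution. If all the $P_\alpha$ are non-zero, the kernel obeys the sum rule

$$
\int_0^\infty k\,du=(1,1,1,0)\,\mathcal C^{-1}\mathbf e_R=\chi . \tag{5.7}
$$

The right-hand side depends on no rate, branching ratio or soft parameter.

### 5.1 A simple case

Take Case I with $P_\alpha=1/3$ and $B\gg\Gamma$. The pair $(q_{B-L},R)$ relaxes with the matrix

$$
\begin{pmatrix}0.12722&-0.02212\\-0.01106&0.01726\end{pmatrix},
$$

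whose eigenvalues are $\lambda_1=0.01508$ and $\lambda_2=0.1294$. The condition $k(0)=0$ and the sum rule fix

$$
k(u)=\chi\,\frac{\lambda_1\lambda_2}{\lambda_2-\lambda_1}\big(e^{-\lambda_1u}-e^{-\lambda_2u}\big). \tag{5.8}
$$

The slow mode is mostly $R$-charge. It freezes first, and the faster lepton washout then converts part of it into $B-L$.

## 6 Results

### 6.1 The yield at strong washout

Let $\Gamma_{\tilde g}=0$, and let $K$ be large at fixed non-zero $P_\alpha$ and $\zeta$. Then (5.4) gives $\delta=1/(Kz)$ up to relative terms of order $1/K$. Thus $b=\xi H(M)/(Mz)$, in agreement with (3.8). Define $z_f=M/T_f$ by

$$
\ln u(z_f)=\frac1\chi\int_0^\infty k(u)\ln u\,du . \tag{6.1}
$$

Expand $1/z$ in powers of $\ln u-\ln u(z_f)$ inside (5.6). The zeroth-order term is fixed by (5.7), and the first-order term vanishes by (6.1). Since $dz/d\ln u=-1+O(1/z)$, the remainder has relative size $O(z_f^{-2})$.

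Early times contribute only through the exponential tail of $k$. The initial conditions are therefore irrelevant once $u(z_0)$ is much larger than the inverse of the smallest eigenvalue of $D\mathcal C$. Using $Y_B=\frac8{23}Y_{B-L}$,

$$
Y_B=\frac8{23}\,y_0\,\chi\,\xi\,\frac{H(T_f)}{T_f}\,\big[1+O(z_f^{-2})\big]. \tag{6.2}
$$

With $\chi=11.3$ this is (1.2). The Yukawa couplings, the flavour structure and $B/\Gamma$ enter only through $z_f$.

For the kernel (5.8), condition (6.1) becomes $I(z_f)=81/K$ (Appendix A), which gives:

| $m_{\rm eff}$ (eV) | 0.05 | 0.2 | 1 | 10 |
|---|---|---|---|---|
| $z_f$ | 4.3 | 6.5 | 8.7 | 11.7 |
| $10^{11}Y_B/\xi$ at $M=10^{10}$ GeV | 3.1 | 2.1 | 1.5 | 1.1 |

Increasing the washout 200 times costs less than a factor of three. The first column is only indicative: there $\lambda_1u(0)=2.8$, and initial conditions and thermal corrections matter at the level of tens of per cent.

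### 6.2 The maximal yield

**Theorem.** *Let $\boldsymbol\Delta=R=\delta=0$ at $T=T_{RH}$, and put $b_0=|\xi|H(T_{RH})/T_{RH}$. For all $M$, $K$, $P_\alpha$ and $B$, and for every function $\Gamma_{\tilde g}(t)\ge0$, the solution of (5.1) and (5.2) satisfies at all times*

$$
|q_{B-L}|\le\bar\chi\Big(1+\frac{12}{\pi^2\chi_R}\Big)\,b_0 . \tag{6.3}
$$

*Conversely, the supremum of $|q_{B-L}(\infty)|/b_0$ over these parameters is at least $\chi$.*

**Proof.** Let $R_m(t)$ be the maximum of $|R|$ up to time $t$, and let $z_0=M/T_{RH}$.

*Step 1: the flavour charges are controlled by $R_m$.* The matrix $G=2C^{1/2}\mathrm{diag}(P_\alpha)\,C^{1/2}$ has orthonormal eigenvectors $\mathbf e_i$ and eigenvalues $\nu_i\ge0$. By (5.2), the vector $\mathbf X=C^{1/2}\boldsymbol\Delta$ obeys

$$
\frac{d\mathbf X}{d\tau}=G\,(C^{-1/2}\mathbf a\,R-\mathbf X).
$$

For any vector $\mathbf y$, it follows that

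$$
\mathbf y\cdot\boldsymbol\Delta=\sum_i(\mathbf e_i\cdot C^{-1/2}\mathbf y)(\mathbf e_i\cdot C^{-1/2}\mathbf a)\int_0^\tau\nu_ie^{-\nu_i(\tau-\tau')}R(\tau')\,d\tau' .
$$

Each integral is at most $R_m$ in modulus. Apply the Cauchy–Schwarz inequality with $\mathbf y=\mathbf 1$ and with $\mathbf y=\mathbf a$:

$$
|q_{B-L}|\le\frac{\bar\chi}{\chi_R}R_m,\qquad |\mathbf a\cdot\boldsymbol\Delta|\le\Big(\kappa-\frac1{\chi_R}\Big)R_m . \tag{6.4}
$$

*Step 2: a maximum principle for $R$.* The function $R_m$ can grow only when $|R|=R_m$. At such a time, (4.2) and (6.4) give $\mathrm{sgn}(R)\,g\ge R_m/\chi_R$. The gaugino mass term can then only reduce $|R|$, and

$$
\frac{d|R|}{dt}\le\gamma\zeta\Big(|b|-\frac{R_m}{\chi_R}\Big).
$$

Since $\zeta\le1$, we obtain two bounds:

$$
R_m\le\chi_R\sup|b|,\qquad R_m\le\int\gamma|b|\,dt . \tag{6.5}
$$

*Step 3: the size of $b$.* Put $h=1/(Kz_0)$, so that $b_0=|\xi|\Gamma h/M$. By (5.4), $\delta\ge0$. If $h<1$, the right-hand side of (5.3) is non-positive at $\delta=1/(Kz_0-1)$. Hence $\delta\le h/(1-h)$. For any $h$, (5.1) gives $\int\gamma\delta\,dt\le n(z_0)\le12/\pi^2$. So (6.5) implies

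$$
\frac{R_m}{b_0}\le\frac{\chi_R}{1-h}\quad(h<1),\qquad\qquad \frac{R_m}{b_0}\le\frac{12}{\pi^2h}. \tag{6.6}
$$

The first bound increases with $h$ and the second decreases. They cross at the value $\chi_R+12/\pi^2$. Together with (6.4), this proves (6.3).

*Step 4: optimality.* Take $\Gamma_{\tilde g}=0$ and fixed non-zero $P_\alpha$ and $\zeta$. Let $K,z_0\to\infty$ with $u_0=u(z_0)$ fixed. Since $I(z)\propto z^{5/2}e^{-z}$ at large $z$, at fixed $u<u_0$ we have $z(u)-z_0\to\ln(u_0/u)$.

On the interval $[z_0,z]$, (5.3) implies $d\delta/dz'\ge\theta(1-Kz\delta)$. Combining its integral with Step 3,

$$
\frac1{Kz}\Big[1-\exp\Big(-Kz\int_{z_0}^z\theta\,dx\Big)\Big]\le\delta(z)\le\frac1{Kz_0-1}.
$$

Thus $|b(u)|/b_0\to1$, and this ratio is uniformly bounded. By dominated convergence in (5.6), $|q_{B-L}(\infty)|/b_0\to|\int_0^{u_0}k\,du|$. By (5.7), this tends to $\chi$ as $u_0\to\infty$. ∎

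### 6.3 Consequences

**Reheating temperature.** In both Case I and Case II, $12/(\pi^2\chi_R)<0.019$. The theorem gives $|Y_B|\le1.38\times10^{-10}\,|\xi|\,T_{RH}/10^{10}$ GeV. The observed value $8.7\times10^{-11}$ then requires

$$
T_{RH}\ \ge\ \frac{6.3\times10^9\ \mathrm{GeV}}{|\mathrm{Im}(A/B)|}. \tag{6.7}
$$

**Location of the optimum.** The second bound in (6.6) shows that weak washout is far from optimal. For $K=1$ and $T_{RH}=M$, the yield is below 2% of the maximum. The best choice is strong washout, with $T_{RH}$ just above $T_f$ and hence below $M$.

Moderate parameters already come close. In the simple case with $m_{\rm eff}=0.2$ eV and $T_{RH}=M/4$, one has $\lambda_1u(z_0)=3.5$. The yield is then about $z_0/z_f\simeq60\%$ of the maximum. At equal $T_{RH}$, this is more than thirty times the estimate (2.1). The maximum itself is about sixty times that estimate.

**Soft terms of a single size.** Universal soft terms with $|A|=B$ and a maximal phase reproduce the observed asymmetry at $T_f\simeq6.5\times10^9$ GeV. For $m_{\rm eff}=0.05$ eV, this means $M\simeq3\times10^{10}$ GeV and $\Gamma\simeq10^5$ GeV.

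Gaugino masses relax $R$ at the rate $m_{\tilde g}^2/(\chi_RT)$, which is below $H(T_f)$ for $m_{\tilde g}\lesssim6\times10^6$ GeV. A common soft scale of order $10^6$ GeV therefore works, with no small $B$ term and no flavour hierarchy. At these masses standard leptogenesis can also contribute, and its yield must be added.

**Gravitino dark matter.** We use the thermal abundance quoted in Ref. [11], with $m_3$ the gluino mass:

$$
\Omega_{3/2}h^2\simeq0.4\,\frac{100\ \mathrm{GeV}}{m_{3/2}}\Big(\frac{m_3}{\mathrm{TeV}}\Big)^2\frac{T_{RH}}{10^{10}\ \mathrm{GeV}} .
$$

Imposing (6.7) and $\Omega_{3/2}h^2\le0.12$ gives the necessary condition

$$
|\mathrm{Im}A|\gtrsim0.2\ \mathrm{TeV}\;\frac{B}{m_{3/2}}\Big(\frac{m_3}{\mathrm{TeV}}\Big)^2 . \tag{6.8}
$$

It is independent of $M$ and of the Yukawa couplings.

As an illustration, take $m_3=2.5$ TeV, $|\mathrm{Im}A|=3$ TeV, $B=m_{3/2}=30$ GeV, $m_{\rm eff}=0.05$ eV and $M=2T_{RH}=2.8\times10^8$ GeV. To the accuracy of the first column of the table, both observed abundances are reproduced. With the same $B$, $m_3$ and $T_{RH}$, (2.1) would require $|A|\simeq80$ TeV.

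## 7 Discussion and conclusions

For $B\gg\Gamma$, the CP asymmetry per decay grows like $\Gamma$, while the departure from equilibrium falls like $H/\Gamma$. Their product acts as a chemical potential $\xi H$ for the $R$-charge. Strong washout brings the plasma to the equilibrium selected by this potential, and that equilibrium carries $B-L$. The yield is then set by one susceptibility, $\chi\simeq11.3$, and by $H/T$ at freeze-out.

This replaces the numerical resonant examples of Ref. [1] by a formula for general parameters, and fixes the largest yield that the mechanism can reach. For $B\gg\Gamma$ we solve the same basic equations as Ref. [1], so the gain over (2.1) comes from locating their optimum. The same result shows that thermal $R$-genesis with $|A|\lesssim B$ cannot lower the reheating temperature below about $6\times10^9$ GeV.

The theorem is a statement about (5.1) and (5.2). It assumes one singlet generation, $|A_\alpha|\ll M$, radiation domination, a thermal initial abundance and a fixed set of fast spectator reactions. It does not cover non-thermal sneutrino production. It also omits the thermally induced lepton asymmetry. That contribution vanishes in the limit that approaches the bound and is of order 10% at $z_f\simeq6.5$, but it can be important when freeze-out occurs at $z\lesssim4$.

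## A The freeze-out integral

Integration by parts gives

$$
I(z)=z^3\mathcal K_2+z^2\mathcal K_1+3z\mathcal K_0+3\int_z^\infty\mathcal K_0\,dx .
$$

Hence $I(0)=3\pi/2$, and $I\simeq\sqrt{\pi/2}\,z^{5/2}e^{-z}(1+23/8z)$ at large $z$. Tabulated Bessel functions give:

| $z$ | 4 | 5 | 6 | 7 | 8 | 9 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|
| $I$ | 1.48 | 0.830 | 0.440 | 0.223 | 0.109 | 0.0516 | 0.0109 | 0.0049 |

We use $\int_0^\infty\lambda e^{-\lambda u}\ln u\,du=-\gamma_E-\ln\lambda$. For the kernel (5.8), condition (6.1) then reads

$$
\ln u(z_f)=-\gamma_E-\frac{\lambda_2\ln\lambda_1-\lambda_1\ln\lambda_2}{\lambda_2-\lambda_1}=3.90 .
$$

So $u(z_f)=49.4$, or $I(z_f)=81/K$. The variance of $\ln u$ with respect to $k/\chi$ is

$$
\frac{\pi^2}6-\frac{\lambda_1\lambda_2}{(\lambda_2-\lambda_1)^2}\ln^2\frac{\lambda_2}{\lambda_1}=0.96 .
$$

With $dz/d\ln u=-I/(z^3\mathcal K_1)$, the second-order term omitted in (6.2) is $+6\%$ at $z_f=6.5$.

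## B Direct evaluation of $\chi$

For each left-handed multiplet, define $m$ as the fermion's $\mu/T$ plus $2g/3$. The asymmetry of fermion plus scalar is then $3m$ per gauge component. The equilibrium conditions of Ref. [1] become:

- The three values of $m$ in a fast Yukawa coupling sum to $g$.
- The values for the 14 weak doublets sum to $16g/3$.
- The values for the 12 colour triplets and antitriplets sum to $2g$.
- The condition $w_\alpha=0$ reads $m_{\ell_\alpha}+m_{H_u}=g/3$.

Hypercharge and $Q_0$ must also vanish. The $Q_0$ charges are $-\frac59$ for $Q$, $-\frac49$ for $u^c$, $\frac{23}9$ for $c^c$ and $t^c$, and $-\frac49$ for the down-type singlets. For $\ell$, $e^c$, $H_d$ and $H_u$ they are $2$, $-3$, $1$ and $-2$.

Set $g=1$, and denote $m_Q$, $m_{H_u}$, $m_{H_d}$ by $x$, $y$, $s$. After eliminating the other fields, the electroweak condition is $9x-2y+s=\frac{13}3$ in both cases.

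In Case I, hypercharge and $Q_0$ give

$$
6x+7y-13s=-6,\qquad 20x+43y-11s=\tfrac{40}3 .
$$

The solution is $(x,y,s)=(\frac{554}{1211},\frac{1135}{3633},\frac{3055}{3633})$. Then

$$
\chi=3(12x+9y-3s-2)=\tfrac{13728}{1211}.
$$

In Case II, two Yukawa conditions are replaced by $m_{e^c}=0$ and $m_{d^c}=m_{u^c}$ for the first generation. Hypercharge and $Q_0$ give

$$
6x+9y-6s=\tfrac23,\qquad 20x+40y-8s=\tfrac{46}3 .
$$

The solution is $(x,y,s)=(\frac{395}{858},\frac{410}{1287},\frac{2129}{2574})$. Then

$$
\chi=3\big(12x+8y-2s-\tfrac83\big)=\tfrac{439}{39}.
$$

Both values agree with Section 4.

## References

1. C. S. Fong, M. C. Gonzalez-Garcia and E. Nardi, *Early Universe effective theories: the soft leptogenesis and R-genesis cases*, arXiv:1012.1597.
2. C. S. Fong, M. C. Gonzalez-Garcia, E. Nardi and J. Racker, *Supersymmetric leptogenesis*, arXiv:1009.0003.
3. L. E. Ibáñez and F. Quevedo, *Supersymmetry protects the primordial baryon asymmetry*, hep-ph/9204205.
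4. S. Davidson and A. Ibarra, *A lower bound on the right-handed neutrino mass from leptogenesis*, hep-ph/0202239.
5. Y. Grossman, T. Kashti, Y. Nir and E. Roulet, *Leptogenesis from supersymmetry breaking*, hep-ph/0307081.
6. G. D'Ambrosio, G. F. Giudice and M. Raidal, *Soft leptogenesis*, hep-ph/0308031.
7. C. S. Fong, M. C. Gonzalez-Garcia and E. Nardi, *Leptogenesis from soft supersymmetry breaking*, arXiv:1107.5312.
8. B. Garbrecht and M. J. Ramsey-Musolf, *Cuts, cancellations and the closed time path: the soft leptogenesis example*, arXiv:1307.0524.
9. C. S. Fong, M. C. Gonzalez-Garcia, E. Nardi and J. Racker, *Flavoured soft leptogenesis and natural values of the B term*, arXiv:1004.5125.
10. R. Adhikari, A. Dasgupta, C. S. Fong and R. Rangarajan, *Nonthermal CP violation in soft leptogenesis*, arXiv:1501.06310.
11. K. Hamaguchi and N. Yokozaki, *Soft leptogenesis and gravitino dark matter in gauge mediation*, arXiv:1007.3323.
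12. Y. Grossman, R. Kitano and H. Murayama, *Natural soft leptogenesis*, hep-ph/0504160.
13. A. G. Cohen and D. B. Kaplan, *Thermodynamic generation of the baryon asymmetry*, Phys. Lett. B 199 (1987) 251.
14. V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, *Wash-in leptogenesis*, arXiv:2011.09347.
15. W. Buchmüller, P. Di Bari and M. Plümacher, *Leptogenesis for pedestrians*, hep-ph/0401240.
16. B. Garbrecht, F. Gautier and J. Klarić, *Strong washout approximation to resonant leptogenesis*, arXiv:1406.4190.
17. G. Sigl and G. Raffelt, *General kinetic description of relativistic mixed neutrinos*, Nucl. Phys. B 406 (1993) 423.
18. S. Blanchet, T. Hambye and F.-X. Josse-Michaux, *Reconciling leptogenesis with observable μ → eγ rates*, arXiv:0912.3153.
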